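\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vein}{vein}
\DeclareMathOperator{\ill}{ill}
\DeclareMathOperator{\ovr}{ovr}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proof}{\noindent{\bf Proof:\ \ }}
\newcommand{\kkk}{\null\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{On the vertex index of the Euclidean ball\\ and of other symmetric
convex bodies\footnote{Keywords: vertex index, illumination parameter,
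cone-volume measure, covering by spherical caps, volume ratio.
2020 Mathematics Subject Classification: 52A40, 52A23, 52C17, 46B07.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Bezdek and Litvak that the vertex index of the
$d$-dimensional Euclidean ball equals $2d^{3/2}$ for every $d$. That is, the
Euclidean norms of the vertices of a polytope containing the unit ball add up
to at least $2d^{3/2}$. Equality holds only for circumscribed regular
cross-polytopes. As consequences, we compute the vertex index of the unit ball
of $\ell_p^d$ for $1\le p\le 2$ and show that cross-polytopes are the only
bodies with the smallest vertex index. We also prove that every centrally
symmetric convex body $\KK\subset\R^d$ satisfies
$$
 \frac{4\,d^{3/2}}{3\ovr(\KK)}\le \vein(\KK)\le 3\sqrt3\,d^{3/2},
$$
where $\ovr(\KK)$ is the outer volume ratio. In its more precise form, the
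lower estimate is within the factor $8/9$ of the best possible in every
dimension.
\end{abstract}

\section{Introduction}

Throughout the paper $d\ge2$, and $\KK=-\KK$ is a convex body in $\R^d$ (a
$0$-symmetric convex body) with the associated norm $\|\cdot\|_\KK$. The
{\it vertex index} of $\KK$ was defined by Bezdek and Litvak \cite{BL} as
$$
 \vein(\KK)=\inf\Big\{\sum_{i=1}^N\|p_i\|_\KK \ \Big|\
 N\ge1,\ \KK\subset\conv\{p_1,\dots,p_N\}\Big\}.
$$
It is invariant under invertible linear maps. The enclosing polytope need not
be symmetric, and the number of its vertices is not prescribed.

The main estimates of \cite{BL} are
\begin{equation}\label{old}
 \frac{d^{3/2}}{\sqrt{2\pi e}\,\ovr(\KK)}\le\vein(\KK)\le C\,d^{3/2}\ln(2d),
\end{equation}
where $\ovr(\KK)$ is the outer volume ratio and $C$ is an absolute constant.
For the Euclidean ball $\BB_2^d$, a circumscribed regular cross-polytope gives
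$\vein(\BB_2^d)\le2d^{3/2}$. Bezdek and Litvak showed that this is an equality
for $d=2,3$ and conjectured that it always is (\cite[Conjecture~B]{BL}).
Later Gluskin and Litvak \cite{GL1,GL2} proved that
\begin{equation}\label{gl}
 2d\le\vein(\KK)\le24\,d^{3/2},
\end{equation}
and improved the constant in the lower estimate for the ball, without reaching
$2$. Recently Ivanov \cite{I2} solved a problem of Zong, which amounts to the
case of the conjecture where the polytope has $2d$ vertices of equal norm. The
general case is listed there as open (\cite[Conjecture~4.3]{I2}). Our main
result settles it.

\medskip
\noindent{\bf Theorem A\ }{\it For every $d\ge2$,
$$
 \vein(\BB_2^d)=2d^{3/2}.
$$
Moreover, if $\BB_2^d\subset\conv\{p_i\}_{i\le N}$ and $\sum_i|p_i|=2d^{3/2}$,
then the non-zero points $p_i$ are $\pm\sqrt d\,u_1,\dots,\pm\sqrt d\,u_d$ for
some orthonormal basis $u_1,\dots,u_d$.}
\medskip

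Theorem~A is proved in Section~4, as a case of a sharp inequality for polytopes
containing an arbitrary ellipsoid (Theorem~\ref{ell}). The proof is short. We
choose a boundary simplex of the polytope at random, with probability
proportional to the volume of the cone over it. The divergence theorem expresses
the identity operator through the covariances between the normal of this simplex
and the events ``$p_i$ is a vertex of the simplex''. The constant $2$ appears
because the indicator of an event has standard deviation at most $1/2$.

The same inequality gives a lower estimate for all bodies which is attained both
by ellipsoids and by cross-polytopes. Here $\vr(\KK)$ denotes the volume ratio.

\medskip
\noindent{\bf Theorem B\ }{\it Every $0$-symmetric convex body $\KK$ in $\R^d$
satisfies
$$
 \vein(\KK)\ge\frac{2d^{3/2}}{\vr(\KK)\ovr(\KK)}\ge2d .
$$
One has $\vein(\KK)=2d$ if and only if $\KK$ is a linear image of the
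cross-polytope $\BB_1^d$. Furthermore, $\vein(\BB_p^d)=2d^{2-1/p}$ for
$1\le p\le2$.}
\medskip

Finally, we improve the lower estimate in (\ref{old}) and the upper estimate in
(\ref{gl}). The next statement combines Theorems~\ref{low} and~\ref{up}.

\medskip
\noindent{\bf Theorem C\ }{\it Every $0$-symmetric convex body $\KK$ in $\R^d$
satisfies
$$
 \frac{4\,d^{3/2}}{3\ovr(\KK)}\le
 \frac89\cdot\frac{\vein(\BB_1^d)\ovr(\BB_1^d)}{\ovr(\KK)}
 \le\vein(\KK)\le3\sqrt3\,d^{3/2}.
$$}

Taking $\KK=\BB_1^d$, we see that in no dimension can $8/9$ be replaced by a
number larger than $1$. By Theorem~A, the constant $3\sqrt3$ cannot be replaced
by a number smaller than $2$. We have not determined the optimal values of
these two constants. In particular, we do not know whether cross-polytopes
minimize the product $\vein(\KK)\ovr(\KK)$.

\section{Notations}

We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the standard inner product and
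norm on $\R^d$, and $\BB_p^d$ for the unit ball of $\ell_p^d$. Vectors are
columns, so $uv^\top$ is the operator $x\mapsto\la v,x\ra u$, whose trace is
$\la u,v\ra$. The identity operator is $\Id$.

The {\it volume ratio} and the {\it outer volume ratio} of $\KK$ are
$$
 \vr(\KK)=\min_{\mathcal E\subset\KK}
 \Big(\frac{\vol(\KK)}{\vol(\mathcal E)}\Big)^{1/d},\qquad
 \ovr(\KK)=\min_{\mathcal E\supset\KK}
 \Big(\frac{\vol(\mathcal E)}{\vol(\KK)}\Big)^{1/d},
$$
where $\mathcal E$ runs over $0$-symmetric ellipsoids. If $\mathcal E$ is the
ellipsoid of minimal volume containing $\KK$, then
$d^{-1/2}\mathcal E\subset\KK$ by John's theorem \cite{J}. Consequently,
\begin{equation}\label{john}
 \vr(\KK)\ovr(\KK)\le\sqrt d .
\end{equation}
The ellipsoid of minimal volume containing $\BB_1^d$ is $\BB_2^d$, and
$\vol(\BB_1^d)=2^d/d!$. Hence
\begin{equation}\label{ovrone}
 2\ovr(\BB_1^d)=\big(d!\vol(\BB_2^d)\big)^{1/d}\ge\sqrt{2\pi d/e}.
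\end{equation}
For the last inequality, recall that $\vol(\BB_2^d)=\pi^{d/2}/\Gamma(1+d/2)$ and
that the ratio of $\Gamma(1+x)$ to $\sqrt{2\pi x}\,(x/e)^x$ lies between $1$ and
$e^{1/(12x)}$. This gives
$d!\vol(\BB_2^d)\ge\sqrt2\,e^{-1/(6d)}(2\pi d/e)^{d/2}$.

Expectation is denoted by $\mathbb E$. The entropy of a random vector $Z$ in
$\R^d$ with density $g$ is $h(Z)=-\E\ln g(Z)$. Since Gaussian vectors maximize
the entropy for a given variance,
\begin{equation}\label{maxent}
 h(Z)\le\frac d2\ln\Big(\frac{2\pi e}{d}\,\E|Z-\E Z|^2\Big).
\end{equation}

\section{Preliminary results and relations to other problems}

The vertex index was motivated by the {\it illumination parameter} $\ill(\KK)$
of Bezdek \cite{Be}, which is the infimum of $\sum_i\|p_i\|_\KK$ over all
families of exterior points $p_i$ illuminating the boundary of $\KK$. One always
has $\vein(\KK)\le\ill(\KK)$, and the two quantities coincide for smooth bodies
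(see \cite[Section~3]{BL}). Thus all our lower estimates hold for $\ill(\KK)$ as
well, and Theorems~A and~C give the following.

\begin{cor}
One has $\ill(\BB_2^d)=2d^{3/2}$, and $\ill(\KK)\le3\sqrt3\,d^{3/2}$ for every
smooth $0$-symmetric convex body $\KK$ in $\R^d$.
\end{cor}

There is also a relation to coverings of the sphere. Closed caps with centers
$u_i\in S^{d-1}$ and angular radii $R_i<\pi/2$ cover $S^{d-1}$ exactly when
$\BB_2^d\subset\conv\{u_i/\cos R_i\}$. So Theorem~A says that every such
covering satisfies
$$
 \sum_i\frac1{\cos R_i}\ge2d^{3/2}.
$$
Zong's problem concerns $2d$ equal caps. Ivanov's solution \cite{I2} averages
over the simplices in a triangulation of the boundary of the polytope, each
weighted by the Gaussian measure of its cone. We also average over boundary
simplices, but our weights are those of the classical cone-volume measure. We
now fix the notation for this, which is used in Sections~4 and~5.

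Let $\PP=\conv\{p_i\}_{i\le N}\subset\R^d$, and let $z$ be an interior point of
$\PP$. If a vertex of $\PP$ occurs several times among the $p_i$'s, we use only
one of its indices in what follows. Dissect every facet of $\PP$ into
$(d-1)$-dimensional simplices whose vertices are vertices of $\PP$. We obtain
simplices $\Delta_I=\conv\{p_i\}_{i\in I}$, where $I$ runs over a family
$\mathcal F$ of $d$-element subsets of $\{1,\dots,N\}$. Let $A_I$ be the
$(d-1)$-dimensional volume of $\Delta_I$, let $n_I$ be its outer unit normal,
and let $\delta_I>0$ be the distance from $z$ to its affine hull. The positive
numbers
$$
 w_I=\frac{A_I\,\delta_I}{d\vol(\PP)},\qquad I\in\mathcal F,
$$
add up to $1$. Choose $I\in\mathcal F$ at random with probability $w_I$, and put
$$
 X=\frac{n_I}{\delta_I},\qquad \xi_i=\mathbf 1_{\{i\in I\}},\qquad
 t_i=\E\xi_i,\qquad v_i=\E(\xi_iX).
$$
Since $I$ has $d$ elements, $\sum_it_i=d$. By the definition of $X$,
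\begin{equation}\label{supp}
\begin{gathered}
 \PP=\{y\mid\la X,y-z\ra\le1\text{ for every value of }X\},\\
 \la X,p_i-z\ra=1\quad\text{whenever }\xi_i=1.
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
One has $\E X=0$ and $\sum_{i=1}^Np_iv_i^\top=\Id$.
\end{lemma}

\proof
The divergence theorem, applied to constant and to linear vector fields on
$\PP$, gives
$$
 \sum_{I\in\mathcal F}A_In_I=0,\qquad
 \sum_{I\in\mathcal F}\Big(\int_{\Delta_I}y\,dy\Big)n_I^\top=\vol(\PP)\,\Id .
$$
We have $w_In_I/\delta_I=A_In_I/(d\vol(\PP))$, so the first identity says that
$\E X=0$. The centroid of a simplex is the average of its vertices, that is,
$\int_{\Delta_I}y\,dy=\frac{A_I}{d}\sum_{i\in I}p_i$. Hence the second identity
gives
$$
 \sum_{i=1}^Np_iv_i^\top=\E\Big(\sum_{i\in I}p_i\Big)X^\top
 =\sum_{I\in\mathcal F}\Big(\sum_{i\in I}p_i\Big)
 \frac{A_In_I^\top}{d\vol(\PP)}=\Id .
$$
\kkk

For the equality case of Theorem~B we need one more observation.

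\begin{lemma}\label{attain}
The infimum defining $\vein(\KK)$ is attained.
\end{lemma}

\proof
Take a minimizing sequence of families $\{p_i\}$, and in each family discard the
points which are not vertices of its convex hull. A vertex of a polytope
containing $\KK$ is not interior to $\KK$, so the remaining points satisfy
$\|p_i\|_\KK\ge1$. Thus both the number of points and their norms are bounded.
Along a subsequence the number of points is constant and the points converge.
The convex hull of the limit points contains $\KK$.
\kkk

\section{The vertex index of the Euclidean ball}

In this section we prove the following theorem and deduce Theorem~A from it.

\begin{theorem}\label{ell}
Suppose that $\PP=\conv\{p_i\}_{i\le N}\subset\R^d$ contains an ellipsoid with
center $z$ and semi-axes $a_1,\dots,a_d>0$. Let $t_i$ be as in Section~3. Then
$$
 \frac12\sum_{i=1}^N|p_i|\ \ge\ \sum_{i=1}^N\sqrt{t_i(1-t_i)}\;|p_i|\ \ge\
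 \Big(\sum_{j=1}^da_j^{2/3}\Big)^{3/2}.
$$
For every ellipsoid centered at $0$, equality is attained by a cross-polytope.
\end{theorem}

The main step is an inequality valid for every polytope.

\begin{lemma}\label{key}
In the setting of Section~3, the operator $M=\E XX^\top$ is positive definite.
With $Y=M^{-1/2}X$ one has
$$
 \tr M^{-1/2}=\sum_{i=1}^N\E\big((\xi_i-t_i)\la Y,p_i\ra\big)
 \le\sum_{i=1}^N\sqrt{t_i(1-t_i)}\;|p_i| .
$$
\end{lemma}

\proof
If $\la M\theta,\theta\ra=0$, then $\la X,\theta\ra$ vanishes identically. Then
$\la v_i,\theta\ra=0$ for all $i$, and Lemma~\ref{ident} gives
$\theta=\sum_i\la v_i,\theta\ra p_i=0$. So $M$ is positive definite.

We have $\E Y=0$ and $\E YY^\top=\Id$. Multiplying the second identity of
Lemma~\ref{ident} by $M^{-1/2}$ on the right, we get
$$
 M^{-1/2}=\sum_{i=1}^Np_i\,\big(\E(\xi_iY)\big)^\top .
$$
Taking traces and using $\E Y=0$, we obtain the stated equality. The inequality
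follows by applying the Cauchy--Schwarz inequality to each term, because
$\E(\xi_i-t_i)^2=t_i(1-t_i)$ and $\E\la Y,p_i\ra^2=|p_i|^2$.
\kkk

\noindent{\bf Proof of Theorem~\ref{ell}:\ \ }
The first inequality holds since $t(1-t)\le1/4$. For the second, let
$e_1,\dots,e_d$ be an orthonormal basis along the axes of the ellipsoid. The
maximum of $\la X,y-z\ra$ over the points $y$ of the ellipsoid equals
$(\sum_ja_j^2\la X,e_j\ra^2)^{1/2}$, and by (\ref{supp}) it is at most $1$.
Squaring and taking expectations, we find that the numbers
$m_j=\la Me_j,e_j\ra$ satisfy $\sum_ja_j^2m_j\le1$. The spectral theorem and the
convexity of $s\mapsto s^{-1/2}$ give $m_j^{-1/2}\le\la M^{-1/2}e_j,e_j\ra$.
Therefore, by H\"older's inequality,
$$
 \sum_{j=1}^da_j^{2/3}\le\Big(\sum_{j=1}^da_j^2m_j\Big)^{1/3}
 \Big(\sum_{j=1}^dm_j^{-1/2}\Big)^{2/3}\le\big(\tr M^{-1/2}\big)^{2/3}.
$$
It remains to apply Lemma~\ref{key}.

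Now let $z=0$. Put $b=\sum_ja_j^{2/3}$ and $r_j=b^{1/2}a_j^{2/3}$. Then
$\sum_ja_j^2/r_j^2=1$, so $\conv\{\pm r_je_j\}_{j\le d}$ contains the ellipsoid
by the Cauchy--Schwarz inequality. The norms of its vertices add up to
$2b^{3/2}$.
\kkk

\noindent{\bf Proof of Theorem~A:\ \ }
Theorem~\ref{ell} with $z=0$ and $a_1=\dots=a_d=1$ gives
$\vein(\BB_2^d)=2d^{3/2}$.

Suppose that $\BB_2^d\subset\PP=\conv\{p_i\}_{i\le N}$ and
$\sum_i|p_i|=2d^{3/2}$. Take $z=0$. Then $|X|\le1$, so $\tr M\le1$. Jensen's
inequality for the eigenvalues of $M$ and Lemma~\ref{key} yield
$$
 d^{3/2}\le\frac{d^{3/2}}{\sqrt{\tr M}}\le\tr M^{-1/2}
 \le\sum_i\sqrt{t_i(1-t_i)}\;|p_i|\le\frac12\sum_i|p_i|=d^{3/2}.
$$
So equality holds throughout. The first two equalities give $M=\Id/d$, and hence
$Y=\sqrt d\,X$.

Fix $i$ with $p_i\ne0$. Then $t_i=1/2$, and equality in the Cauchy--Schwarz
inequality in the proof of Lemma~\ref{key} means that
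$$
 \sqrt d\,\la X,p_i\ra=|p_i|\,(2\xi_i-1)\qquad\text{for every }I\in\mathcal F .
$$
Choosing $I$ which contains $i$ and using (\ref{supp}), we get $|p_i|=\sqrt d$.
Thus
\begin{equation}\label{pm}
 \la X,p_i\ra=2\xi_i-1\in\{-1,1\}.
\end{equation}
It follows that there are exactly $2d$ non-zero points $p_i$ and that
$\PP\subset\sqrt d\,\BB_2^d$. These points are distinct, since each of them has
$t_i>0$. By (\ref{pm}) and (\ref{supp}), the point $-p_i$ belongs to $\PP$. Its
norm is $\sqrt d$, so it is a vertex of $\PP$. Hence the non-zero points are
$\pm\sqrt d\,u_1,\dots,\pm\sqrt d\,u_d$ for some unit vectors $u_j$. Finally,
(\ref{pm}) and $\E X=0$ give
$v_i=\frac12\E(\la X,p_i\ra X)=p_i/(2d)$. Lemma~\ref{ident} now reads
$\sum_{j\le d}u_ju_j^\top=\Id$, so $u_1,\dots,u_d$ is an orthonormal basis.
\kkk

When the number of vertices is prescribed, the weights $t_i$ give more.

\begin{cor}\label{squares}
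If $\BB_2^d\subset\conv\{p_i\}_{i\le N}$, then
$$
 \sum_{i=1}^N|p_i|^2\ge\frac{Nd^2}{N-d}\qquad\text{and}\qquad
 \max_{i\le N}|p_i|\ge\frac d{\sqrt{N-d}} .
$$
Both estimates are sharp whenever $N-d$ divides $d$.
\end{cor}

\proof
Since $\sum_it_i=d$, we have $\sum_it_i(1-t_i)\le d-d^2/N$. By
Theorem~\ref{ell} and the Cauchy--Schwarz inequality,
$d^3\le(d-d^2/N)\sum_i|p_i|^2$. This is the first estimate, and it implies the
second.

Let $k=N-d$ divide $d$, and put $m=d/k$. Split $\R^d$ into $k$ mutually
orthogonal subspaces of dimension $m$. In each of them take a regular simplex
centered at $0$ with inradius $\sqrt k$. The convex hull of these simplices
contains $\BB_2^d$ and has $k(m+1)=N$ vertices, all of norm
$m\sqrt k=d/\sqrt{N-d}$.
\kkk

\noindent{\bf Remark.}
For $N=2d$, the first estimate is Conjecture~4.1 of \cite{I2}, and the second is
the inequality of Zong's problem, proved in \cite{I2}. The second estimate also
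determines the least radius of $N$ equal caps covering $S^{d-1}$ whenever $N-d$
divides $d$. The arrangements above are the ones conjectured to be optimal by
B\"or\"oczky and Wintsche \cite{BW}.

\section{The vertex index in the general case}

We begin with Theorem~B, and then prove the two estimates of Theorem~C.

\medskip
\noindent{\bf Proof of Theorem~B:\ \ }
By linear invariance, we may assume that the ellipsoid of minimal volume
containing $\KK$ is $\BB_2^d$. Then $\|\cdot\|_\KK\ge|\cdot|$. Let
$a_1,\dots,a_d$ be the semi-axes of the ellipsoid of maximal volume in $\KK$, so
that $(a_1\cdots a_d)^{-1/d}=\vr(\KK)\ovr(\KK)$. If
$\KK\subset\conv\{p_i\}_{i\le N}$, then Theorem~\ref{ell} and the
arithmetic--geometric mean inequality give
$$
 \sum_i\|p_i\|_\KK\ge\sum_i|p_i|\ge2\Big(\sum_ja_j^{2/3}\Big)^{3/2}
 \ge2d^{3/2}(a_1\cdots a_d)^{1/d}.
$$
Together with (\ref{john}), this proves the two inequalities of the theorem.

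For $1\le p\le2$ we have $d^{1/2-1/p}\BB_2^d\subset\BB_p^d\subset\BB_2^d$. Hence
$\vr(\BB_p^d)\ovr(\BB_p^d)\le d^{1/p-1/2}$, and so
$\vein(\BB_p^d)\ge2d^{2-1/p}$. The opposite inequality follows from
$\BB_p^d\subset d^{1-1/p}\BB_1^d$. In particular, $\vein(\BB_1^d)=2d$, as was
shown in \cite{BL}.

Finally, let $\vein(\KK)=2d$, with $\KK$ in the same position as above. By
Lemma~\ref{attain}, there are non-zero points $p_i$ with
$\KK\subset\PP=\conv\{p_i\}$ and $\sum_i\|p_i\|_\KK=2d$. By John's theorem,
$\BB_2^d\subset\sqrt d\,\PP$, so Theorem~A gives
$$
 2d\le\sum_i|p_i|\le\sum_i\|p_i\|_\KK=2d .
$$
By the equality case of Theorem~A, $\PP$ is an orthogonal image of $\BB_1^d$.
Also $\|p_i\|_\KK=|p_i|=1$ for all $i$. Hence $\PP\subset\KK$, that is,
$\KK=\PP$.
\kkk

\subsection{A lower bound}

The lower estimate in Theorem~C rests on the following bound for the volume of
a polytope.

\begin{prop}\label{volume}
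Let $\PP=\conv\{p_i\}_{i\le N}\subset\R^d$ contain $0$ in its interior. Then
$$
 \big(d!\vol(\PP)\big)^{1/d}\le\frac9{8d}\sum_{i=1}^N|p_i| .
$$
\end{prop}

The idea of bounding the volume by comparing the cones over the boundary
simplices with a Gaussian measure was used by Ivanov \cite{I1} for projections
of the cross-polytope. Here $\PP$ is not assumed to be symmetric, and we make
the comparison through entropy. The position in Step~1 is the radial isotropic
position of Barthe \cite{Ba} and Forster \cite{Fo}.

\medskip
\proof
We use the notation of Section~3 with $z=0$. Put $S=\sum_{i\le N}|p_i|$ and
$D=d!\vol(\PP)$. Then $w_I=|\det(p_i)_{i\in I}|/D$. Below, sums over $i$ are
restricted to the indices with $t_i>0$; for these indices $p_i\ne0$.

\smallskip
\noindent{\it Step 1: the choice of a position.\ }
For a linear operator $T$ with $\det T=1$, put
$$
 f(T)=\sum_it_i\ln|Tp_i|,\qquad u_i=\frac{Tp_i}{|Tp_i|},\qquad
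 Q_T=\sum_it_iu_iu_i^\top .
$$
The operator $Q_T$ is positive definite and has trace $d$. By Hadamard's
inequality,
$$
 f(T)=\E\sum_{i\in I}\ln|Tp_i|\ge\E\ln|\det(p_i)_{i\in I}|,
$$
so $f$ is bounded from below. The operator
$T'=(\det Q_T)^{1/(2d)}Q_T^{-1/2}T$ has determinant $1$, and
$$
 f(T')-f(T)=\frac12\ln\det Q_T+\frac12\sum_it_i\ln\la Q_T^{-1}u_i,u_i\ra
 \le\frac12\ln\det Q_T .
$$
Here we used $\ln x\le x-1$ and
$\sum_it_i\la Q_T^{-1}u_i,u_i\ra=d=\sum_it_i$. Thus the eigenvalues $q_j$ of
$Q_T$ satisfy
$$
 \sum_{j=1}^d(q_j-1-\ln q_j)=-\ln\det Q_T\le2\big(f(T)-\inf f\big),
$$
and $Q_T\to\Id$ along every minimizing sequence for $f$. Given $\eps>0$, we may
therefore fix $T$ with $f(T)\le f(\Id)$ and $Q_T\le(1+\eps)\Id$. By duality, the
latter condition gives
\begin{equation}\label{frame}
 \Big|\sum_ic_iu_i\Big|^2\le(1+\eps)\sum_i\frac{c_i^2}{t_i}
 \qquad\text{for all real }c_i .
\end{equation}

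\smallskip
\noindent{\it Step 2: the entropy estimate.\ }
Let $\eta$ be a positive random variable with density $\rho$, mean $m$, finite
variance $\sigma^2$ and finite entropy. Let $\eta_i$ be independent copies of
$\eta$, independent also of $I$. Define
$$
 \kappa(t)=\sigma^2t+m^2(1-t),\qquad s_i=\sqrt{t_i/\kappa(t_i)},\qquad
 Z=\sum_i\xi_i\eta_is_iu_i .
$$
The positive cones spanned by $\{u_i\}_{i\in I}$, $I\in\mathcal F$, have
disjoint interiors. So the density of $Z$ at the point
$\sum_{i\in I}y_is_iu_i$, where all $y_i>0$, equals
$$
 \frac{w_I\prod_{i\in I}\rho(y_i)}{|\det(s_iu_i)_{i\in I}|}
 =\frac1D\prod_{i\in I}\frac{|Tp_i|\,\rho(y_i)}{s_i}.
$$
Consequently,
\begin{equation}\label{entropy}
 h(Z)=\ln D-f(T)+\sum_it_i\ln s_i+d\,h(\eta).
\end{equation}
Next, write
$$
 Z-\E Z=\sum_i\xi_i(\eta_i-m)s_iu_i+m\sum_i(\xi_i-t_i)s_iu_i .
$$
Given $I$, the terms of the first sum are independent and have mean zero, while
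the second sum is constant. Applying (\ref{frame}) to the second sum, we obtain
\begin{align*}
 \E|Z-\E Z|^2&\le\sigma^2\sum_it_is_i^2+(1+\eps)m^2\sum_i(1-t_i)s_i^2\\
 &\le(1+\eps)\sum_i\kappa(t_i)s_i^2=(1+\eps)d .
\end{align*}
By (\ref{maxent}), $h(Z)\le\frac d2\ln(2\pi e(1+\eps))$. Moreover, by the
concavity of the logarithm,
$$
 f(T)\le f(\Id)=\sum_it_i\ln\frac{|p_i|}{t_i}+\sum_it_i\ln t_i
 \le d\ln\frac Sd+\sum_it_i\ln t_i .
$$
We substitute these two estimates into (\ref{entropy}), note that
$t_i/s_i=\sqrt{t_i\kappa(t_i)}$, and let $\eps\to0$. The result is
\begin{equation}\label{general}
 \ln D\le d\ln\frac Sd+\frac12\sum_it_i
 \ln\Big(2\pi e^{1-2h(\eta)}\,t_i\,\kappa(t_i)\Big).
\end{equation}

\smallskip
\noindent{\it Step 3: the choice of $\eta$.\ }
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function. Take $\rho(y)=\varphi(y-1)/\Phi(1)$ for $y>0$, and put
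$\lambda=\varphi(1)/\Phi(1)$. Direct integration gives $\E(\eta-1)=\lambda$ and
$\E(\eta-1)^2=1-\lambda$. Hence
$$
 m=1+\lambda,\qquad\sigma^2=1-\lambda-\lambda^2,\qquad
 h(\eta)=\ln\big(\sqrt{2\pi}\,\Phi(1)\big)+\frac{1-\lambda}2 .
$$
Since $\varphi(1)=0.24197\ldots$ and $\Phi(1)=0.84134\ldots$, we have
$0.2875<\lambda<0.2877$. Therefore
$$
 2\pi e^{1-2h(\eta)}=\frac{e^\lambda}{\Phi(1)^2}<1.884,
$$
and for every $t$,
$$
 t\kappa(t)=(1+\lambda)^2t-\lambda(3+2\lambda)t^2
 \le\frac{(1+\lambda)^4}{4\lambda(3+2\lambda)}<0.669 .
$$
As $1.884\cdot0.669<1.261<(9/8)^2$, inequality (\ref{general}) yields
$D\le(9S/(8d))^d$.
\kkk

\begin{theorem}\label{low}
Every $0$-symmetric convex body $\KK$ in $\R^d$ satisfies
$$
 \vein(\KK)\ovr(\KK)\ge\frac89\,\vein(\BB_1^d)\ovr(\BB_1^d)
 \ge\frac89\sqrt{\frac{2\pi}e}\;d^{3/2}>\frac43\,d^{3/2}.
$$
\end{theorem}

\proof
Again we may assume that $\BB_2^d$ is the ellipsoid of minimal volume containing
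$\KK$. If $\KK\subset\conv\{p_i\}_{i\le N}$, then Proposition~\ref{volume} gives
$$
 \sum_i\|p_i\|_\KK\ge\sum_i|p_i|\ge\frac{8d}9\big(d!\vol(\KK)\big)^{1/d}
 =\frac{8d}9\cdot\frac{\big(d!\vol(\BB_2^d)\big)^{1/d}}{\ovr(\KK)} .
$$
Now use (\ref{ovrone}), the equality $\vein(\BB_1^d)=2d$, and $2\pi/e>9/4$.
\kkk

\noindent{\bf Remarks.}\newline
{\bf 1.} Since $\ovr(\BB_\infty^d)\le\sqrt{\pi e/2}$, Theorem~\ref{low} gives
$\vein(\BB_\infty^d)\ge0.64\,d^{3/2}$. The constant obtained for the cube in
\cite{BL} is $1/(\pi e)<0.12$.\newline
{\bf 2.} The constant $9/8$ in Proposition~\ref{volume} cannot be replaced by a
number smaller than $2\cdot5^{-3/8}=1.093\ldots$, as the regular simplex in
$\R^4$ shows. So a proof of Theorem~\ref{low} without the factor $8/9$ would
have to use more than the inequality $\vol(\KK)\le\vol(\PP)$.

\subsection{An upper bound}

The estimate $24\,d^{3/2}$ of \cite{GL2} relies on the sparsification theorem of
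Batson, Spielman and Srivastava \cite{BSS}. We use instead the exchange argument
from the theory of $D$-optimal designs (see \cite{Fe,MSTX}, and \cite{FL}, where
the factor in the next lemma also appears). The argument is known, and we
include it to keep the proof complete.

\begin{lemma}\label{design}
Let $\KK$ be a $0$-symmetric convex body in $\R^d$, and let $n\ge d$. There are
$y_1,\dots,y_n\in\KK$ such that
$$
 \KK\subset\sqrt{\frac{nd}{n-d+1}}\ \conv\{\pm y_i\}_{i\le n}.
$$
\end{lemma}

\proof
Choose $y_1,\dots,y_n\in\KK$, with repetitions allowed, so that
$G=\sum_iy_iy_i^\top$ has the largest possible determinant. Then $G$ is positive
definite. Fix $y\in\KK$ and put
$$
 \tau=\la G^{-1}y,y\ra,\qquad c_i=\la G^{-1}y,y_i\ra,\qquad
 \ell_i=\la G^{-1}y_i,y_i\ra .
$$
Then $y=\sum_ic_iy_i$, $\sum_ic_i^2=\tau$ and $\sum_i\ell_i=d$. Replacing $y_i$
by $y$ does not increase the determinant, so
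$$
 1\ge\frac{\det(G+yy^\top-y_iy_i^\top)}{\det G}=(1+\tau)(1-\ell_i)+c_i^2 .
$$
Summing over $i$, we get $n\ge(1+\tau)(n-d)+\tau$, that is,
$\tau\le d/(n-d+1)$. Since $\sum_i|c_i|\le\sqrt{n\tau}$, the lemma follows.
\kkk

\begin{theorem}\label{up}
Every $0$-symmetric convex body $\KK$ in $\R^d$ satisfies
$$
 \vein(\KK)\le3\sqrt3\,d^{3/2}.
$$
\end{theorem}

\proof
Apply Lemma~\ref{design} with $n=\lfloor3d/2\rfloor$. Since $n-d+1>d/2$, we have
$nd/(n-d+1)\le3d$. Hence $\KK$ lies in the convex hull of the $2n\le3d$ points
$\pm\sqrt{3d}\,y_i$, each of which has $\KK$-norm at most $\sqrt{3d}$.
\kkk

\begin{thebibliography}{MSTX}

\bibitem[Ba]{Ba} F.~Barthe,
{\em On a reverse form of the Brascamp--Lieb inequality},
Invent. Math. 134 (1998), 335--361.

\bibitem[BSS]{BSS} J.~Batson, D.~A.~Spielman, N.~Srivastava,
{\em Twice-Ramanujan sparsifiers},
SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem[Be]{Be} K.~Bezdek,
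{\em Research problem 46},
Period. Math. Hungar. 24 (1992), 119--121.

\bibitem[BL]{BL} K.~Bezdek, A.~E.~Litvak,
{\em On the vertex index of convex bodies},
Adv. Math. 215 (2007), 626--641; arXiv:1110.4334.

\bibitem[BW]{BW} K.~B\"or\"oczky, Jr., G.~Wintsche,
{\em Covering the sphere by equal spherical balls},
in: Discrete and Computational Geometry, Algorithms Combin. 25,
Springer, 2003, 235--251.

\bibitem[FL]{FL} M.~Fampa, J.~Lee,
{\em Row-sparse ah-symmetric reflexive generalized inverses with a few extra
rows: local search with approximation guarantees},
arXiv:2611.09719 (2026).

\bibitem[Fe]{Fe} V.~V.~Fedorov,
{\em Theory of Optimal Experiments},
Academic Press, New York, 1972.

\bibitem[Fo]{Fo} J.~Forster,
{\em A linear lower bound on the unbounded error probabilistic communication
complexity},
J. Comput. System Sci. 65 (2002), 612--625.

\bibitem[GL1]{GL1} E.~D.~Gluskin, A.~E.~Litvak,
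{\em Asymmetry of convex polytopes and vertex index of symmetric convex bodies},
Discrete Comput. Geom. 40 (2008), 528--536.

\bibitem[GL2]{GL2} E.~D.~Gluskin, A.~E.~Litvak,
{\em A remark on vertex index of the convex bodies},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050,
Springer, 2012, 255--265.

\bibitem[I1]{I1} G.~Ivanov,
{\em The maximal volume of projections of the cross-polytope},
arXiv:2607.12072 (2026).

\bibitem[I2]{I2} G.~Ivanov,
{\em Zong's problem on $2d$ half-spaces containing the unit ball},
arXiv:2609.38394 (2026).

\bibitem[J]{J} F.~John,
{\em Extremum problems with inequalities as subsidiary conditions},
in: Studies and Essays Presented to R.~Courant on his 60th Birthday,
Interscience, New York, 1948, 187--204.

\bibitem[MSTX]{MSTX} V.~Madan, M.~Singh, U.~Tantipongpipat, W.~Xie,
{\em Combinatorial algorithms for optimal design},
Proc. Mach. Learn. Res. 99 (2019), 2210--2258.

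\end{thebibliography}
\end{document}
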